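\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\title[Transient Behavior of Loss Networks]{On the Transient Behavior of Loss Networks of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A loss network is a family of Erlang or Engset links coupled by calls that hold a circuit on several links at once. We study its convergence to equilibrium when capacities and loads are of order $N$ and routes have bounded length, with no assumption on the topology or on the number $J$ of links. If every link carries a load of order $N$ of single-link calls, the relaxation time is bounded uniformly in $J$ and in large $N$, whether the links are underloaded, critically loaded or overloaded. The mixing time is $O(\log (JN))$ for $J\le e^{cN}$, and $O(\log N\log (JN))$ in general. Moreover, long hitting times are nearly exponential, links block independently up to $O(1/N)$, and lattice networks have no phase transition. Without single-link calls, and for Poisson arrivals, there is a threshold at the critical load. Relaxation is fast if loads are at most $1-\varepsilon$ times the capacities. At $1+\varepsilon$ times the capacities it can be exponentially slow in $J$, however large $N$ is.
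\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection*{The Engset Link}
The simplest loss system is a link with finitely many circuits, which rejects the calls that find all of them busy. This is Engset's model if there are finitely many sources and Erlang's model if arrivals are Poisson. When the capacity never binds, Engset's model is the Ehrenfest urn. The transient behavior of one link is well understood. Fricker, Robert and Tibi~\cite{FRT} determined the time an Erlang link needs to reach equilibrium. Feuillet and Robert~\cite{FR} found the limit laws of hitting times of the Engset link in the sub-critical, critical and super-critical regimes. Both works use explicit martingales which are specific to a single link.

\subsection*{Loss Networks}
In a network, a call needs a circuit on each link of its route. The equilibrium has a product form, but blocking probabilities are in general hard to compute, even approximately~\cite{LMK}. The classical theory, surveyed in~\cite{Kelly91,ZZ}, therefore takes limits. In Kelly's regime~\cite{Kelly86}, capacities and loads are proportional to a large parameter $N$ and \emph{the network is fixed}. Links then block independently in the limit. Hunt and Kurtz~\cite{HK} described the fluid limits, and Zachary~\cite{Zachary} proved that they all converge to the same point.

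These results give no control when the number $J$ of links is large too. Yet this is where collective effects appear. Lattice and tree networks with small capacities can have several phases~\cite{Kelly91,RSZM}, and rerouting of blocked calls creates metastability~\cite{GHK,MR,OT}. The question addressed here is whether a network with fixed routes and large links, but of arbitrary size and shape, reaches equilibrium as quickly as one link does.

\subsection*{Bounds Uniform in the Size of the Network}
Earlier results do not seem to cover this case. The methods of Fern\'andez, Ferrari and Garcia~\cite{FFG} and of Dai Pra and Posta~\cite{DP} need the total load of the routes meeting a given route to be at most of order $1$, whereas it is of order $N$ here. Chen and Gu~\cite{CG} obtained optimal mixing for $b$-matchings, which correspond to two-link routes, with constants depending on the number of sources per link. An Engset network is also a random walk on a hypercube censored to a monotone set. Sharp bounds for such walks are now available~\cite{DM,FF,CP}, but they involve the inverse of the density of the set. For critical or overloaded networks this inverse is typically exponential in $J$.

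\subsection*{Results}
The answer depends on the \emph{direct traffic}, that is, on the calls which use one link only. Let routes have bounded length, and let capacities and loads be of order $N$, with $N$ large.
\begin{itemize}
\item {\bf With direct traffic, at any load.} If each link has a direct load of order $N$, the relaxation time is $O(1)$ for every $J$ and every topology (Theorem~\ref{threl}). The mixing time is $O(\log(JN))$ for $J\le e^{cN}$, and at most a factor $\log N$ larger beyond (Theorem~\ref{thmix}). Corollaries~\ref{corhit}, \ref{corind} and~\ref{corphase} give exponential hitting times, independent blocking and absence of phase transitions.
\item {\bf Without direct traffic, sub-critical regime.} For Poisson arrivals and loads at most $1-\varepsilon$ times the capacities, the relaxation time is $O(1)$ and the mixing time is $O(\log (JN))$ (Theorem~\ref{thsub}).
\item {\bf Without direct traffic, super-critical regime.} For every $\varepsilon>0$ there are networks with loads at most $1+\varepsilon$ times the capacities whose relaxation time is exponential in $J$ (Theorem~\ref{thsup}). Large capacities alone do not prevent metastability, even without rerouting.
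\end{itemize}
Theorem~\ref{threl} is a non-asymptotic inequality with no condition on the capacities. It already gives a bound independent of $J$ when the direct load is a large multiple of $\sqrt N$. We do not settle the case of critically loaded networks without direct traffic, and calls that use several circuits of one link are not considered.

\subsection*{Averaging over the Direct Calls}
The main idea is to sum over the direct calls first. Each hard capacity constraint then becomes an Engset blocking function, whose slope is $O(1/N)$ \emph{at every occupancy level}. In the Bochner formula for the remaining calls, each link contributes a term which is large but has the favorable sign. The unfavorable terms involve two links, hence two slopes, and their total relative size is $O(1/N)$.

The other tools have earlier sources. Bochner formulas for birth and death dynamics are in Boudou et al.~\cite{BCDP}. Kondratiev, Kuna and Ohlerich~\cite{KKO} noticed that a positive definite interaction term gives a spectral gap at all activities, and~\cite{CCYZ,GJ} use related eigenvalue conditions for hard-core models. Our estimate of correlations follows Helffer and Sj\"ostrand~\cite{HS} and Combes and Thomas~\cite{CT}. The passage from variance to entropy uses the field dynamics of~\cite{CFYZ} and entropic independence~\cite{AJKPV,CE}. A single-link traffic assumption appears, for a different purpose, in the study of bandwidth sharing~\cite{KKLW}.

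\subsection*{Organization of the paper}
Section~\ref{secmodel} defines the model, and Section~\ref{seclink} collects the estimates needed for one link. Section~\ref{secav} proves Poincar\'e and entropy inequalities for the averaged process. Section~\ref{secdirect} transfers them to the network. Sections~\ref{secsub} and~\ref{secsup} treat networks without direct traffic.

\section{The Stochastic Model}\label{secmodel}

\subsection*{The network}
There are $J$ links, and link $j$ has $C_j$ circuits. There are finitely many types of calls. A type $r$ has a route, which is a non-empty set of links also written $r$. It has $M_r\in\{1,2,\ldots,\infty\}$ sources, a load $\lambda_r\ge0$ and a holding rate $\mu_r$. Put $q_r=\lambda_r/M_r$, so that $q_r=0$ for Poisson arrivals. When $x_r$ calls of type $r$ are in progress, one of them ends at rate $\mu_rx_r$ and a new one is requested at rate $\mu_r(\lambda_r-q_rx_r)$. It is accepted if every link of $r$ has a free circuit, and lost otherwise.

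The process $(X(t))$ of the numbers of calls is reversible. Its equilibrium is
\begin{equation}\label{pi}
\pi(x)=\frac1Z\prod_r p_r(x_r)\prod_j\ind{\sum_{r\ni j}x_r\le C_j},\qquad
p_r(i)=\frac1{i!}\prod_{l=0}^{i-1}(\lambda_r-q_rl),
\end{equation}
and its state space is the support of $\pi$. With $e_r$ the $r$th unit vector, its Dirichlet form is
\[
\cE(f,g)=\sum_r\mu_r\,\E_\pi\big[x_r(f(x)-f(x-e_r))(g(x)-g(x-e_r))\big].
\]
The relaxation time $\trel$ is the best constant in $\Var_\pi f\le\trel\,\cE(f,f)$. The mixing time $\tmix$ is the first time at which the law of $X(t)$ is within $1/4$ of $\pi$ in total variation, for every initial state. We write $\Ent f=\E[f\log f]-\E f\log\E f$. The time unit is chosen so that $\mu_r\ge1$ for all $r$.

\subsection*{Direct and transit calls}
For each link $j$ we single out one type with route $\{j\}$, its \emph{direct} type. Its load is denoted by $\eta_j$ and may be $0$. All other types, including any further single-link types, are \emph{transit} types. A state is written $x=(n,z)$, with $n=(n_r)$ the transit calls and $z=(z_j)$ the direct calls. Let $k$ be the maximal length of a route. With $r$ running over transit types, define
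\begin{gather}
\sigma_j=\max\left(1,\frac{\eta_j}{(1+q_j)(1+2q_j)}\right),\qquad
\Lambda_j=\sum_{r\ni j}\lambda_r,\qquad \Lambda_{jl}=\sum_{r\supset\{j,l\}}\lambda_r,\notag\\
\rho=\max_j\frac{\Lambda_j}{\sigma_j},\qquad
\delta=\max_r\sum_{\{j,l\}\subset r,\ j\ne l}\frac{\Lambda_{jl}}{\sigma_j\sigma_l},\label{delta}
\end{gather}
where $q_j$ refers to the direct type of $j$. Put also $q_*=\max_rq_r$ and $\eta_*=\max_j\eta_j$. None of these parameters depends on the capacities.

\subsection*{A limiting regime}
Fix $k$ and $\kappa\ge1$. A network is \emph{of scale $N$} if its routes have at most $k$ links and, for all types and links,
\[
\mu_r\le\kappa,\qquad q_r\le\kappa,\qquad N/\kappa\le C_j\le\kappa N,\qquad \eta_j+\Lambda_j\le\kappa N.
\]
It has \emph{direct traffic} if, in addition, $\eta_j\ge N/\kappa$ for all $j$. In that case
\begin{equation}\label{scale}
\sigma_j\ge N/(6\kappa^3),\qquad \rho\le6\kappa^4,\qquad \delta\le18k^2\kappa^7/N.
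\end{equation}
In statements about this regime, $K$, $c$ and $N_0$ are positive constants that depend only on $k$ and $\kappa$, and on $\varepsilon$ when it appears. They may change from line to line, and they never depend on $J$ or on the topology.

\section{A Single Link}\label{seclink}
Consider the direct type of one link, and drop the index $j$. Let $p(i)$ be its weights in~\eqref{pi}. For $m\ge0$, put
\[
F(m)=\sum_{i=0}^mp(i),\qquad Q^m(i)=\frac{p(i)}{F(m)}\quad(0\le i\le m),\qquad a(m)=\frac{F(m-1)}{F(m)},
\]
with $F(-1)=0$. Then $Q^m$ is the equilibrium of a link with $m$ circuits, and $B(m)=1-a(m)=Q^m(m)$ is the probability that it is full.

\begin{proposition}[Engset's Function]\label{proplink}
For $m\ge1$,
\begin{equation}\label{lip}
a(m)\ge\frac{m}{m+\eta},\qquad 0\le a(m)-a(m-1)\le\frac1\sigma.
\end{equation}
There is a coupling of $z\sim Q^m$ and $z'\sim Q^{m-1}$ with $z'\in\{z-1,z\}$ and
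\begin{equation}\label{coupl}
a(m)\,\P(z=i,\,z'=i-1)\le\frac{i}{\sigma}\,Q^m(i),\qquad 1\le i\le m.
\end{equation}
\end{proposition}
\begin{proof}
On the support of $p$, the ratio $p(i)/p(i-1)$ is non-increasing and at most $\eta/i$. This gives the first inequality. It also shows that $1/B(m)=\sum_{l\le m}p(m-l)/p(m)$ is non-decreasing as long as $p(m)>0$. After that $B=0$. Hence $a$ is non-decreasing.

Put $t_i=F(i-1)B(m)/F(m-1)$ for $1\le i\le m$. The inequality $B(m)/a(m)\le B(i)/a(i)$ is equivalent to $t_i\le Q^m(i)$. We can therefore draw $z\sim Q^m$, set $z'=z-1$ on an event whose intersection with $\{z=i\}$ has probability $t_i$, and set $z'=z$ otherwise. Then
\[
\P(z'\le i-1)=\frac{F(i-1)}{F(m)}+t_i=\frac{F(i-1)}{F(m-1)},
\]
so $z'\sim Q^{m-1}$. In particular the mean $v(m)$ of $Q^m$ satisfies $v(m)-v(m-1)\le1$.

Summing $ip(i)=(\eta-q(i-1))p(i-1)$ over $i\le m$ gives
\[
(1+q)v(m)=\eta-(\eta-qm)B(m)\le\eta .
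\]
Let $y=m-1$ and $d=B(y)-B(m)$. The difference of these identities at $m$ and $y$ is $(1+q)(v(m)-v(y))=(\eta-qy)d+qB(m)$. Therefore $(\eta-qy)d\le1+q$. If $y\ge1$, we also have $B(y)(y-v(y-1))=v(y)-v(y-1)\le1$. Since $d\le B(y)$, it follows that $(y-\eta/(1+q))d\le1$, and this is trivial for $y=0$. Adding $q$ times the last inequality to the previous one, we obtain $\eta d/(1+q)\le1+2q$. As $d\le1$, this proves~\eqref{lip}.

Finally,
\[
a(m)t_i=\frac{F(i-1)B(m)}{F(m)}\le\frac{F(i-1)B(i)}{F(m)}=a(i)Q^m(i),
\]
and $a(i)\le i/\sigma$ by~\eqref{lip}, because $a(0)=0$.
\end{proof}

\section{The Averaged Process}\label{secav}
In this section $r$ and $s$ are transit types. Let $m_j=m_j(n)=C_j-\sum_{r\ni j}n_r$ be the number of circuits of link $j$ not held by transit calls. Under $\pi$, and given $n$, the $z_j$ are independent with laws $Q_j^{m_j}$. The law of $n$ is
\[
\bar\pi(n)=\frac1Z\prod_rp_r(n_r)\prod_jF_j(m_j).
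\]
We write $\E$ for expectation under $\pi$ or $\bar\pi$, and put
\[
a_j=a_j(m_j),\qquad a_r=\prod_{j\in r}a_j,\qquad c_r(n)=(\lambda_r-q_rn_r)\,a_r .
\]
The rate $c_r$ is non-increasing in $n$, and for every function $\varphi$,
\begin{equation}\label{bal}
\E[n_r\varphi(n)]=\E[c_r(n)\varphi(n+e_r)].
\end{equation}
The \emph{averaged process} jumps by $e_r$ at rate $c_r(n)$ and by $-e_r$ at rate $n_r$. It is reversible for $\bar\pi$, and we denote its generator by $\bar L$.

For arrays $u=(u_r(n))$, defined where $c_r(n)>0$, let $\langle u,v\rangle=\sum_r\E[c_ru_rv_r]$, with norm $\|u\|$. With $\nabla_rf(n)=f(n+e_r)-f(n)$, we have $-\E[f\bar Lg]=\langle\nabla f,\nabla g\rangle$. Terms with a zero rate are always omitted.

\subsection{Variances and Covariances}
Two transit types are adjacent if their routes share a link. This defines a graph distance between types.

\begin{proposition}\label{propvar}
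If $\delta<1$, then $\Var f\le\|\nabla f\|^2/(1-\delta)$ for every function $f$ of $n$.

Let moreover $\beta>0$ satisfy $k\rho(\cosh\beta-1)\le(1-\delta)/2$. If $f$ and $g$ depend only on the calls of two sets of types $S$ and $S'$ at distance at least $D$, then
\begin{equation}\label{cov}
|\Cov(f,g)|\le\frac{2e^{-\beta D}}{1-\delta}\,\|\nabla f\|\,\|\nabla g\|.
\end{equation}
\end{proposition}
\begin{proof}
Put $c_{rs}(n)=c_r(n)c_s(n+e_r)$ and $\Gamma_{rs}=c_rc_s-c_{rs}\ge0$. Both are symmetric in $r$ and $s$. Define
\[
\cA(u,v)=\langle u,v\rangle+\sum_{r,s}\E[c_{rs}\nabla_su_r\nabla_sv_r]+\sum_{r,s}\E[\Gamma_{rs}u_sv_r].
\]
If $u=\nabla f$, then $-\bar Lf(n)=\sum_s(n_su_s(n-e_s)-c_s(n)u_s(n))$ and $\nabla_ru_s=\nabla_su_r$. Consequently
\begin{multline*}
\nabla_r(-\bar Lf)(n)=u_r(n)+\sum_s\big(n_s\nabla_su_r(n-e_s)-c_s(n+e_r)\nabla_su_r(n)\big)\\
+\sum_s\big(c_s(n)-c_s(n+e_r)\big)u_s(n).
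\end{multline*}
Multiply by $c_rv_r$, take expectations and apply~\eqref{bal} to the terms containing $n_s$. The result is the Bochner identity
\begin{equation}\label{boch}
\langle\nabla(-\bar Lf),v\rangle=\cA(\nabla f,v)\quad\text{for all arrays }v.
\end{equation}

Fix $n$. Let $\omega_j=1-a_j(m_j-1)/a_j(m_j)\in[0,1]$ if $m_j\ge1$, and $\omega_j=0$ otherwise. By~\eqref{lip}, $a_j\omega_j\le1/\sigma_j$. For $r\neq s$,
\[
\Gamma_{rs}=c_rc_s\Big(1-\prod_{j\in r\cap s}(1-\omega_j)\Big).
\]
For $r=s$, the left side is at least the right side, since $\lambda_r-q_rn_r$ is non-increasing. By Bonferroni's inequalities,
\[
1-\prod_{j\in r\cap s}(1-\omega_j)=\sum_{j\in r\cap s}\omega_j-\epsilon_{rs},\qquad
0\le\epsilon_{rs}\le\sum_{\{j,l\}\subset r\cap s,\ j\ne l}\omega_j\omega_l .
\]
The total rate $\sum c_s$ of the types through $j$ and $l$ is at most $a_ja_l\Lambda_{jl}$. Hence $\sum_sc_s\epsilon_{rs}\le\delta$. Using $|u_ru_s|\le(u_r^2+u_s^2)/2$, we obtain
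\[
\sum_{r,s}\Gamma_{rs}u_ru_s\ge\sum_j\omega_j\Big(\sum_{r\ni j}c_ru_r\Big)^2-\delta\sum_rc_ru_r^2 .
\]
Thus $\cA(u,u)\ge(1-\delta)\|u\|^2$ for every array $u$. Applying~\eqref{boch} to a non-constant eigenfunction $f$, with $v=\nabla f$, shows that the spectral gap of $\bar L$ is at least $1-\delta$. This is the first assertion.

For the second, solve $-\bar L\psi=g-\E g$ and put $u=\nabla\psi$. Then $\Cov(f,g)=\langle\nabla f,u\rangle$ and $\cA(u,v)=\langle\nabla g,v\rangle$ for all $v$. Let $w_r=\exp(\beta\min(D,\operatorname{dist}(r,S')))$. By symmetry of $\Gamma$,
\[
\cA(u,w^2u)=\cA(wu,wu)+\sum_{r\ne s}\E\big[\Gamma_{rs}\big(\cosh\log(w_r/w_s)-1\big)w_ru_rw_su_s\big].
\]
Only adjacent types contribute to the last sum, and
\[
\sum_{s\ne r}\Gamma_{rs}\le c_r\sum_{j\in r}\omega_ja_j\Lambda_j\le k\rho\, c_r .
\]
Therefore $\cA(u,w^2u)\ge(1-\delta)\|wu\|^2/2$. Since $w=1$ on $S'$, we also have $\cA(u,w^2u)=\langle\nabla g,wu\rangle$. So $\|wu\|\le2\|\nabla g\|/(1-\delta)$, and~\eqref{cov} follows because $w=e^{\beta D}$ on $S$.
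\end{proof}

\subsection{Entropy}
We first compare the mean number of calls with the birth rate in the empty state.

\begin{proposition}\label{propmean}
For every link $j$ and transit type $r$,
\[
\E a_j\ge\frac{a_j(C_j)}{1+\rho},\qquad \frac{c_r(0)}{(1+q_r)(1+\rho)^k}\le\E n_r\le c_r(0).
\]
\end{proposition}
\begin{proof}
By~\eqref{bal}, $\E n_r=\E c_r\le c_r(0)$ and $\E(C_j-m_j)\le\Lambda_j\E a_j$. By~\eqref{lip}, $\E a_j\ge a_j(C_j)-\E(C_j-m_j)/\sigma_j$, which gives the first inequality.

Assume $c_r(0)>0$. Let $Z'$ be the normalizing constant after one source of type $r$ is removed, with $q_r$ unchanged. For Poisson arrivals, $Z'=Z$. Let $Z''$ be the constant when, in addition, one circuit is removed from each link of $r$. Then $\E n_r=\lambda_rZ''/Z$ and $Z=Z'+q_rZ''\le(1+q_r)Z'$. Removing a circuit from link $j$ multiplies the normalizing constant by the probability $\E a_j$ that $j$ is not full. The first inequality, applied link after link, gives $Z''/Z'\ge(1+\rho)^{-k}\prod_{j\in r}a_j(C_j)$.
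\end{proof}

Let $\Phi(u,v)=u\log(u/v)-u+v$. This function is non-negative, jointly convex and homogeneous of degree one.

\begin{proposition}\label{propent}
If $\delta\le1/4$, there is a constant $K_0$, depending only on $k$, $\rho$ and $q_*$, such that for every positive function $f$ of $n$,
\begin{equation}\label{ent}
\Ent f\le K_0\sum_r\E\big[c_r\,\Phi(f(n+e_r),f(n))\big].
\end{equation}
For one link with one transit type and no direct traffic, \eqref{ent} holds with $K_0=1$.
\end{proposition}
The last assertion is a version of a known inequality for birth and death processes, see~\cite{CDP}.
\begin{proof}
Draw $n$ from $\bar\pi$ and give the calls independent uniform labels in $(0,1)$. For $\theta\in(0,1]$, let $n^\theta$ count the calls with label larger than $\theta$, and let $\xi=n-n^\theta$ count the others. Given $n^\theta=x$, the vector $\xi$ has a law $P$ proportional to $\bar\pi(x+\xi)\prod_r\binom{x_r+\xi_r}{\xi_r}\theta^{\xi_r}$. This is the law of the transit calls in the network with capacities $m_j(x)$ and the same direct traffic, in which type $r$ has $M_r-x_r$ sources and load $\theta(\lambda_r-q_rx_r)$.

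\emph{Step 1: a bound on Laplace transforms.} Let $b_r$ be the birth rate of type $r$ in the empty state of this network. Types with $b_r=0$ are ignored. Put $G(h)=\log E_P[e^{h\cdot\xi}]$, and let $P_h$ be the tilted law, which corresponds to multiplying the load of type $r$ by $e^{h_r}$. Let
\[
R_1=(1+2\theta q_*)(1+2\theta\rho)^k,\qquad R=(1+\theta)R_1,\qquad \tau=\frac1{2R},\qquad\alpha=\alpha(\theta)=R^{6R}.
\]
By Proposition~\ref{propmean}, $E_{P_h}\xi_r\le b_re^{h_r}$ for all $h$. If all $h_r\le1/2$, the tilted network has parameters at most $2\theta\delta$, $2\theta\rho$ and $2\theta q_*$. Propositions~\ref{propvar} and~\ref{propmean} then give
\[
\Var_{P_h}(v\cdot\xi)\le(1+\theta)\sum_rv_r^2E_{P_h}\xi_r,\qquad E_{P_h}\xi_r\ge b_re^{h_r}/R_1 .
\]
In particular $y_r=E_P\xi_r$ satisfies $b_r/R_1\le y_r\le b_r$.

Split an arbitrary $h$ as $h^0+h^-+h^+$, according to whether $|h_r|\le\tau$, $h_r<-\tau$ or $h_r>\tau$. Use Taylor's formula of order two from $0$ to $h^0$. Then integrate $\nabla G$ from $h^0$ to $h^0+h^-$, and from there to $h$. The bounds above yield
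\begin{multline*}
G(h)\le\sum_{|h_r|\le\tau}y_r\big(h_r+R(e^{h_r}-1-h_r)\big)\\+\sum_{h_r<-\tau}\frac{y_r}{R}(e^{h_r}-1)+\sum_{h_r>\tau}Ry_r(e^{h_r}-1).
\end{multline*}
We claim that each term is at most $y_r(e^{\alpha h_r}-1)/\alpha$, so that
\begin{equation}\label{lap}
G(h)\le\sum_ry_r\,\frac{e^{\alpha h_r}-1}{\alpha}.
\end{equation}

For the first sum, it suffices to integrate the inequalities $R(e^t-1)\le e^{\alpha t}-1$ and $R(1-e^{-t})\le1-e^{-\alpha t}$ for $0\le t\le\tau$. The first holds because $\alpha\ge R$. For the second, let $p=1-e^{-t}\le t$. Since $Rp\le1/2$, we have $\log(1-p)-\log(1-Rp)\le2(R-1)p$. Thus $1-Rp\ge e^{-(2R-1)t}\ge e^{-\alpha t}$.

For the other two sums, let $\chi(t)=(e^t-1)/t$. The function $t\chi'(t)/\chi(t)=t/(1-e^{-t})-1$ is increasing. It is at least $\tau/3$ at $\tau$ and at most $-\tau/3$ at $-\tau$. Since $(\tau/3)\log\alpha=\log R$, we get $\chi(\alpha t)\ge R\chi(t)$ for $t\ge\tau$ and $\chi(\alpha t)\le\chi(t)/R$ for $t\le-\tau$. This proves~\eqref{lap}.

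If $\varphi>0$ and $E_P\varphi=1$, then $\Ent_P\varphi\ge h\cdot E_P[\xi\varphi]-G(h)$. We optimize over $h$ using~\eqref{lap}. By homogeneity, for every $\varphi>0$,
\begin{equation}\label{ei}
\sum_ry_r\,\Phi\left(\frac{E_P[\xi_r\varphi]}{y_r},E_P\varphi\right)\le\alpha\Ent_P\varphi .
\end{equation}

\emph{Step 2: integration in $\theta$.} Put $f_\theta(x)=\E[f(n)\mid n^\theta=x]$ and $H(\theta)=\E[\Ent(f\mid n^\theta)]$, so that $H(0)=0$ and $H(1)=\Ent f$. As $\theta$ decreases, $n^\theta$ is a Markov process which jumps by $e_r$ at rate $y_r/\theta$, and $f_\theta(n^\theta)$ is a martingale. Hence
\[
H'(\theta)=\E\sum_r\frac{y_r}{\theta}\,\Phi\big(f_\theta(n^\theta+e_r),f_\theta(n^\theta)\big).
\]
With $\varphi(\xi)=f(x+\xi)$, we have $f_\theta(x)=E_P\varphi$ and $f_\theta(x+e_r)=E_P[\xi_r\varphi]/y_r$. So~\eqref{ei} gives $\theta H'(\theta)\le\alpha(\theta)H(\theta)$, and
\[
H(1)\le H'(0+)\exp\left(\int_0^1\frac{\alpha(\theta)-1}{\theta}\diff\theta\right).
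\]
The integral is finite and depends only on $k$, $\rho$ and $q_*$. As $\theta\to0$, $y_r/\theta$ tends to $c_r(x)$, so $H'(0+)$ is the sum in~\eqref{ent}.

In the one-link case, $\delta=0$ for all tilts. Proposition~\ref{propvar} gives $G''\le G'$ on $\R$, which implies~\eqref{lap} with $\alpha=1$.
\end{proof}

\section{Networks with Direct Traffic}\label{secdirect}
We return to the process $(X(t))$. For a function $f(n,z)$ and a transit type $r$ with $c_r(n)>0$, put
\[
\bar f(n)=\E[f\mid n],\qquad g_r(n)=\E[f\mid n,\ z_j<m_j\text{ for all }j\in r].
\]
Let $\cE_j(f)=\E[z_j(f(n,z)-f(n,z-e_j))^2]$ and $\cE_{\rm dir}=\sum_j\cE_j$.

\begin{proposition}[Comparison]\label{propcomp}
For $\Psi(u,v)=(u-v)^2$, or for $\Psi=\Phi$ and $f>0$,
\begin{equation}\label{comp1}
\E\big[c_r\Psi(\bar f(n+e_r),g_r(n))\big]\le\E\big[n_r\Psi(f(n,z),f(n-e_r,z))\big].
\end{equation}
Moreover, with $f>0$ in the second inequality,
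\begin{equation}\label{comp2}
\sum_r\E\big[c_r(g_r-\bar f)^2\big]\le k\rho\,\cE_{\rm dir}(f),\qquad
\sum_r\E\Big[c_r\big(\sqrt{g_r}-\sqrt{\bar f}\big)^2\Big]\le k\rho\,\cE_{\rm dir}(\sqrt f).
\end{equation}
\end{proposition}
\begin{proof}
The conditional law of $z$ in the definition of $g_r(n)$ is the law of $z$ given that the transit state is $n+e_r$. Jensen's inequality and~\eqref{bal} give~\eqref{comp1}.

Fix $n$ and $r$. Couple $z_j$ and $z_j'$ as in Proposition~\ref{proplink}, independently for $j\in r$, and let $z'_j=z_j$ for the other links. Then $\bar f(n)$ and $g_r(n)$ are the means of $f(n,z)$ and $f(n,z')$. Pass from $z$ to $z'$ one link at a time. When link $j$ is changed, each other coordinate $l\in r$ has law $Q_l^{m_l}$ or $Q_l^{m_l-1}$, and $a_l$ times either law is at most $Q_l^{m_l}$. So the Cauchy--Schwarz inequality and~\eqref{coupl} give
\[
a_r\,\E\big[(f(n,z)-f(n,z'))^2\mid n\big]\le k\sum_{j\in r}\frac1{\sigma_j}\E\big[z_j(f(n,z)-f(n,z-e_j))^2\mid n\big].
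\]
Multiply by $\lambda_r$, sum over $r$ and average over $n$. Jensen's inequality gives the first part of~\eqref{comp2}. For the second, apply the same display to $\sqrt f$ and use the joint convexity of $(\sqrt u-\sqrt v)^2$.
\end{proof}

\subsection{Relaxation Time}

\begin{theorem}\label{threl}
Every loss network with $\delta<1$ satisfies
\[
\trel\le1+\frac{1+k\rho}{1-\delta}.
\]
In particular, $\trel\le K$ for all networks of scale $N\ge N_0$ with direct traffic.
\end{theorem}
If all $\eta_j$ vanish, the averaged process is the network with unit holding rates, and $\trel\le1/(1-\delta)$. In that case $\delta$ is small when any two links share little traffic, as in the diverse routing limit of Whitt~\cite{Whitt}.
\begin{proof}
Given $n$, the $z_j$ are independent. Proposition~\ref{propvar}, applied to one link with one type, shows that each has Poincar\'e constant at most $1$. By tensorization, $\E\Var(f\mid n)\le\cE_{\rm dir}(f)$. Let $\cE_{\rm tr}(f)$ be the sum over $r$ of the right side of~\eqref{comp1} for $\Psi(u,v)=(u-v)^2$. Since $\mu_r\ge1$, we have $\cE_{\rm tr}(f)+\cE_{\rm dir}(f)\le\cE(f,f)$. By Proposition~\ref{propcomp},
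\[
\|\nabla\bar f\|^2\le\Big(\sqrt{\cE_{\rm tr}(f)}+\sqrt{k\rho\,\cE_{\rm dir}(f)}\Big)^2\le(1+k\rho)\,\cE(f,f).
\]
The bound follows from $\Var f=\E\Var(f\mid n)+\Var\bar f$ and Proposition~\ref{propvar}. The last assertion follows from~\eqref{scale}.
\end{proof}

\subsection{Mixing Time}

\begin{theorem}\label{thmix}
Let $W\ge2$ be an upper bound on the total capacity and on the total load of all types. If $\delta\le1/4$, then
\begin{equation}\label{mixgen}
\tmix\le K\log(2+\eta_*)\log W,
\end{equation}
where $K$ depends only on $k$, $\rho$ and $q_*$. Networks of scale $N\ge N_0$ with direct traffic therefore satisfy $\tmix\le K\log N\log(JN)$. If moreover $J\le e^{cN}$, then
\begin{equation}\label{mixopt}
\tmix\le K\log(JN).
\end{equation}
\end{theorem}
The order in~\eqref{mixopt} is already attained by $J$ independent Ehrenfest urns with $N$ particles each, see~\cite{DGM}. The theorem also shows that these networks can be sampled by simulating a number of events that is nearly linear in $JN$.
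\begin{proof}
\emph{Step 1: an entropy inequality.} For $u,v,g>0$ and an absolute constant $K$,
\begin{align}
\Phi(u,v)&\le K\big(1+\log_+(g/v)\big)\big(\Phi(u,g)+(\sqrt g-\sqrt v)^2\big),\label{tri1}\\
\Phi(u,v)&\le\Phi(u,g)+u\log(g/v)+v.\label{tri2}
\end{align}
The second inequality is immediate. For the first, note that $\Phi(u,v)$ is within absolute constant factors of $(1+\log_+(u/v))(\sqrt u-\sqrt v)^2$. If $u\le4\max(v,g)$, use $\log_+(u/v)\le2+\log_+(g/v)$ and the triangle inequality for square roots. Otherwise use $(\sqrt u-\sqrt v)^2\le4(\sqrt u-\sqrt g)^2$ and $1+\log(u/v)\le(1+\log(u/g))(1+\log_+(g/v))$.

Let $f>0$ and $\epsilon\in(0,1]$. We have $\Ent f=\E\Ent(f\mid n)+\Ent\bar f$. The first term is at most $\cE(f,\log f)$, by tensorization, the one-link case of Proposition~\ref{propent} and the inequality $\Phi(u,v)\le(u-v)\log(u/v)$. To the second term we apply~\eqref{ent}.

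Take $u=\bar f(n+e_r)$, $v=\bar f(n)$ and $g=g_r(n)$, and observe that $g/v\le1/a_r$. Use~\eqref{tri1} if $a_r\ge\epsilon$ and~\eqref{tri2} otherwise. Proposition~\ref{propcomp} and the inequality $\cE_{\rm dir}(\sqrt f)\le\cE(f,\log f)$ give
\begin{equation}\label{mlsi}
\Ent f\le K\log(e/\epsilon)\,\cE(f,\log f)+K_0\cD_\epsilon(f),
\end{equation}
where $K$ now depends on $k$, $\rho$ and $q_*$, and
\[
\cD_\epsilon(f)=\sum_r\E\Big[c_r\ind{a_r<\epsilon}\big(\bar f(n+e_r)\log(1/a_r)+\bar f(n)\big)\Big].
\]
By~\eqref{lip}, $c_r>0$ implies $a_r\ge(1+\eta_*)^{-k}$. So $\cD_\epsilon=0$ for $\epsilon=(1+\eta_*)^{-k}$.

\emph{Step 2: the initial entropy.} There are at most $W$ initial calls. They have all ended by time $t_1=\log(8W)$ on an event $A$ of probability at least $7/8$.

Give each source of type $r$ a Poisson process of attempts with rate $\mu_rq_r$, and give each attempt a holding time. The probability that a source has an unexpired attempt at time $t_1$ is at most $q_r$, independently over sources. So the probability that at least $i$ sources of type $r$ have one is at most $\binom{M_r}{i}q_r^i=p_r(i)$. For Poisson arrivals, the same bound $p_r(i)=\lambda_r^i/i!$ holds for the number of unexpired attempts. Therefore
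\[
\P(X(t_1)=x,\,A)\le\prod_rp_r(x_r)=Z\pi(x)\le e^W\pi(x).
\]

Let $f_t$ be the density of $X(t_1+t)$ given $A$ with respect to $\pi$. Then $\Ent f_0\le W+1$, and the derivative of $\Ent f_t$ is $-\cE(f_t,\log f_t)$. By Pinsker's inequality, $\tmix\le t_1+t$ as soon as $\Ent f_t\le1/32$. Inequality~\eqref{mlsi} with $\cD_\epsilon=0$ now gives~\eqref{mixgen}.

\emph{Step 3: removal of the factor $\log N$.} Consider a network of scale $N$ with direct traffic. We show that there are constants $\gamma$, $c'$ and $t_0$ such that, for every link and every initial state,
\begin{equation}\label{room}
\P(m_j(t)<\gamma N)\le Ke^{-c'N},\qquad t\ge t_0 .
\end{equation}
Let $w=2\kappa^3$ and $U=m_j+wz_j$. The end of a transit call on $j$ increases $U$ by $1$, at rate at least $C_j-m_j$. The end of a direct call decreases $U$ by $w$, at rate at most $\kappa z_j$. When the link is not full there are two more transitions. Transit arrivals decrease $U$ by $1$ at rate at most $\kappa^2N$, and direct arrivals increase it by $w$ at rate at least $N/\kappa-\kappa z_j$.

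Hence, for a small constant $\gamma'$, the drift of $U$ is at least $N/(2\kappa)$ on $\{U\le\gamma'N\}$. The jumps of $U$ are bounded by $w$ and their total rate is at most $2\kappa^2N$. So, for a small constant $s>0$, the generator $L$ of $(X(t))$ satisfies
\[
Le^{-sU}\le-cNe^{-sU}+KNe^{-s\gamma'N}.
\]
It follows that $\E e^{-sU(t)}\le e^{-cNt}+Ke^{-s\gamma'N}$. Since $U\le(1+w)m_j$, Markov's inequality gives~\eqref{room} with $\gamma=\gamma'/(2+2w)$.

Take $\epsilon=(\gamma/(\gamma+\kappa))^k$. By~\eqref{lip}, $a_r<\epsilon$ forces $m_j<\gamma N$ for some $j\in r$. Using~\eqref{bal} and then~\eqref{room}, we obtain for $t\ge t_0$
\[
\cD_\epsilon(f_t)\le\sum_j\big(kC_j\log(1+\eta_*)+\Lambda_j\big)\E\big[f_t\ind{m_j<\gamma N}\big]\le KJN^2e^{-c'N}.
\]
If $J\le e^{c'N/2}$ and $N$ is large, then $K_0\cD_\epsilon(f_t)\le1/64$. Inequality~\eqref{mlsi} gives $\Ent f_t\le1/64+(W+1)e^{-(t-t_0)/K}$. We may take $W=\kappa JN$, and~\eqref{mixopt} follows.
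\end{proof}

\subsection{Hitting Times}
The exponential limit law of~\cite{FR} for the saturation of a sub-critical link persists inside a network, even when the other links are overloaded.

\begin{corollary}\label{corhit}
In a network of scale $N\ge N_0$ with direct traffic, the hitting time $T$ of any non-empty proper set of states satisfies
\[
\sup_{t\ge0}\big|\P_\pi(T>t\,\E_\pi T)-e^{-t}\big|\le K/\E_\pi T .
\]
Suppose that $J\le e^N$, that $\eta_j+\Lambda_j\le(1-\varepsilon)C_j$ for some link $j$, and that $T$ is the first time at which $j$ is full. If the network starts empty, then $T/\E_\pi T$ converges in distribution to an exponential variable with mean $1$ as $N\to\infty$, uniformly over such networks.
\end{corollary}
\begin{proof}
Aldous and Brown~\cite{AB} proved that, for every finite irreducible reversible chain, the supremum is at most $\trel/\E_\pi T$. Theorem~\ref{threl} gives the first assertion.

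Starting empty, the occupancy of $j$ is dominated at all times by a Poisson variable with mean $(1-\varepsilon)C_j$. The same is therefore true at equilibrium. Counting the arrivals that find $C_j-1$ calls on $j$, we see that $\P(T\le N^2)\le KN^3e^{-cN}$ for both initial conditions. In particular $\E_\pi T\to\infty$. By Theorem~\ref{thmix}, the total variation distance between the law of $X(N^2)$ and $\pi$ tends to $0$. The Markov property at time $N^2$ concludes the proof.
\end{proof}

\subsection{Blocking Probabilities}
The Erlang fixed point approximation~\cite{Kelly91} rests on the hypothesis that links block independently. It can now be justified route by route, in a network of any size.

\begin{corollary}\label{corind}
If $\delta<1$, then for every set $r$ of links,
\[
\Big|\pi(\text{no link of $r$ is full})-\prod_{j\in r}\pi(j\text{ is not full})\Big|\le\frac1{1-\delta}\sum_{\{j,l\}\subset r,\ j\ne l}\frac{\sqrt{\Lambda_j\Lambda_l}}{\sigma_j\sigma_l}.
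\]
For a route in a network of scale $N\ge N_0$ with direct traffic, this is at most $K/N$.
\end{corollary}
\begin{proof}
The left side is $|\E\prod a_j-\prod\E a_j|$, which is at most $\sum_{l\in r}|\Cov(a_l,\prod_{j\in r,\,j<l}a_j)|$. The standard deviation of a product of $[0,1]$-valued variables is at most the sum of their standard deviations. By~\eqref{lip} and Proposition~\ref{propvar}, $\Var a_j\le\Lambda_j/((1-\delta)\sigma_j^2)$.
\end{proof}

Consider finally a countably infinite network in which each link is used by finitely many types. A \emph{phase} is a law under which the calls of any finite set of types, given all other calls, are distributed as in~\eqref{pi} with the remaining capacities. Phases exist by compactness. The maxima in~\eqref{delta} are now suprema.

\begin{corollary}\label{corphase}
Suppose that $k$, $\rho$, $\eta_*$ and $\sup_jC_j$ are finite and that $\delta<1$. If the number of transit types within distance $D$ of any given one is $e^{o(D)}$, there is only one phase.
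\end{corollary}
This applies to every network on $\Z^d$ with routes of bounded diameter, a bounded number of types per link, scale $N\ge N_0$ and direct traffic.
\begin{proof}
Let $f$ depend on a finite set $S$ of transit types, and let $V_D$ be the set of transit types within distance $D$ of $S$. Given the transit calls outside $V_D$, those in $V_D$ have the law $\bar\pi$ of a finite network. The conditioning only lowers the capacities of at most $k|V_D|$ links, and the types of $V_D$ that use these links are at distance $D$ from $S$.

Removing one circuit from such a link $j$ changes $\E f$ by $\Cov(f,a_j)/\E a_j$. By~\eqref{lip} and Proposition~\ref{propmean}, $\E a_j\ge1/((1+\eta_*)(1+\rho))$. By~\eqref{cov}, the change is $O(e^{-\beta D})$. So the conditional mean of $f$ depends on the conditioning by at most $O(|V_D|e^{-\beta D})$, which tends to $0$. All phases thus give the same law to the transit calls, and this law determines that of the direct calls.
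\end{proof}

\section{Sub-Critical Regime}\label{secsub}
From now on no direct traffic is required and all arrivals are Poisson. Below the critical load, we use a version of the ancestor construction of~\cite{FFG} in which ancestors are followed only through congested links.

\begin{theorem}\label{thsub}
Let a network of scale $N\ge N_0$ have Poisson arrivals, and suppose that $\eta_j+\Lambda_j\le(1-\varepsilon)C_j$ for all $j$. Then $\trel\le2$ and $\tmix\le K\log(JN)$.
\end{theorem}
\begin{proof}
Let \emph{candidates} of each type $r$ be born according to a Poisson process on $\R$ with rate $\mu_r\lambda_r$, with exponential lifetimes $T$ of rate $\mu_r$. Start two copies of the network from admissible subsets of the candidates alive at time $0$, and use the later candidates as arrivals. We claim that there is an event of probability at most $KJNe^{-t/2}$ outside which any two such copies agree at time $t$.

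Put $\tau=\varepsilon/(2\kappa)$. A \emph{cell} is a pair formed by a link $j$ and an interval $[i\tau,(i+1)\tau)$. A candidate \emph{meets} the cell if it uses $j$ and is alive at some time of the interval. It meets at most $\ell(T)=k(2+T/\tau)$ cells. Let $Y_\zeta$ be the number of candidates that meet the cell $\zeta$, and let $C_\zeta$ be the capacity of its link. Call $\zeta$ \emph{heavy} if $Y_\zeta\ge C_\zeta$.

We have $\sum_{r\ni j}\mu_r\lambda_r\E(T+\tau)\le(1-\varepsilon/2)C_j$. Choose a constant $s\in(0,\tau/(4k)]$ so small that
\[
\sum_{r\ni j}\mu_r\lambda_r\E\big[(T+\tau)e^{s\ell(T)}\big]\le(1-\varepsilon/4)C_j .
\]
The exponential formula for Poisson processes and the inequality $e^y-1\le ye^y$ show that, for any $L$ distinct cells,
\begin{equation}\label{heavy}
\E\exp\Big(s\sum_{l=1}^L(Y_{\zeta_l}-C_{\zeta_l})\Big)\le\exp\Big(-\frac{s\varepsilon}4\sum_{l=1}^LC_{\zeta_l}\Big)\le e^{-cNL}.
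\end{equation}

If a candidate born after time $0$ is accepted in one copy only, some link of its route is full in exactly one copy. It is then born in a heavy cell, and this cell is met by an older candidate present in one copy only. Follow these candidates backwards, and erase loops when a cell is repeated. A disagreement at time $t$ produces distinct candidates $\gamma_0,\ldots,\gamma_L$ and distinct heavy cells $\zeta_1,\ldots,\zeta_L$ such that $\gamma_0$ is alive at time $0$, $\gamma_{l-1}$ meets $\zeta_l$, $\gamma_l$ is born in $\zeta_l$, and $\gamma_L$ is alive at time $t$. Their lifetimes satisfy $\sum_l(T_l+\tau)\ge t$.

We bound the expected number of such chains by Mecke's formula, after replacing the indicator of the last inequality and of heaviness by
\[
e^{-t/2}\prod_{l=0}^Le^{(T_l+\tau)/2}\prod_{l=1}^Le^{s(Y_{\zeta_l}-C_{\zeta_l})}.
\]
Candidates outside the chain are controlled by~\eqref{heavy}. A candidate of the chain contributes at most
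\[
\psi(T)=\ell(T)\,e^{(T+\tau)/2+s\ell(T)},
\]
which includes the choice of the next cell. Since $\mu_r\ge1$ and $sk/\tau\le1/4$, we have $\E[(1+T)\psi(T)]\le K$. Integration over $\gamma_0$ gives a factor $KJN$, and integration over each later candidate gives a factor $KN$. The total is at most $KJNe^{-t/2}\sum_L(KNe^{-cN})^L$, which proves the claim for large $N$.

Any two states can be realized as subsets of the candidates alive at time $0$, on an event of positive probability that depends only on their numbers. The laws at time $t$ from these states are thus at distance $O(e^{-t/2})$, and $\trel\le2$.

For the mixing time, run two copies from arbitrary states with the same arrivals. With probability at least $7/8$, all their initial calls have ended by time $\log(16\kappa JN)$. Both copies are then subsets of the living candidates, and the claim applies from that time on.
\end{proof}

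\section{Super-Critical Regime}\label{secsup}
The next theorem shows that the load condition of Theorem~\ref{thsub} cannot be relaxed to $1+\varepsilon$, and that direct traffic cannot be dropped from Theorem~\ref{threl}.

\begin{theorem}\label{thsup}
For every $\varepsilon>0$ there are integers $k$ and $N_0$ with the following property. For every $N\ge N_0$ and every sufficiently large even $n$, there is a network with $J=kn$ links of capacity $N$, routes of at most $k$ links, Poisson arrivals, unit holding rates and total load at most $(1+\varepsilon)N$ on each link, such that
\[
\trel\ge\frac{e^{J/k}}{2JN(N+1)}.
\]
\end{theorem}
In the construction, a saturated two-link route forces two neighboring routes to carry nearly the same number of calls. The network then behaves like an interface with integer heights, which is trapped at one level.
\begin{proof}
Let $b=1+\varepsilon/2$ and $s=\sum_{i\in\Z}b^{-|i|/4}$. Choose $k\ge12$ with $s\,b^{-k/32}\le1/e$. Bollob\'as~\cite{Bollobas} proved that, for large even $n$, there are $k$-regular graphs on $n$ vertices with edge expansion at least $k/2-\sqrt{k\log2}\ge k/4$. Such a graph is connected, and every set of $n/2$ vertices has at least $kn/8$ boundary edges.

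The links are the pairs $(v,e)$, where $v$ is an endpoint of the edge $e$. Each edge $e$ defines a route of load $bN$ through its two links. Each vertex $v$ defines a route of load $\lambda$ through its $k$ links. Let $F$ and $a$ be the functions of Section~\ref{seclink} for Poisson arrivals of load $bN$. Then $a(m)\le1/b$ for $m\le N$, by~\eqref{lip} and $a(0)=0$.

Summing over the edge calls, the numbers $h_v\in\{0,\ldots,N\}$ of vertex calls have weight
\[
\Pi(h)=\prod_v\frac{\lambda^{h_v}}{h_v!}\prod_{uv}F\big(N-\max(h_u,h_v)\big).
\]
Put $w(i)=\lambda^iF(N-i)^{k/2}/i!$. Since $a\le1/b$,
\begin{equation}\label{sos}
\Pi(h)\le\prod_vw(h_v)\prod_{uv}b^{-|h_u-h_v|/2},
\end{equation}
with equality when $h$ is constant. The ratio $w(i+1)/w(i)=\lambda a(N-i)^{k/2}/(i+1)$ is decreasing in $i$. For a constant $\gamma\in(0,1/2]$, set
\[
i_0=\lfloor\gamma N\rfloor,\qquad\lambda=(i_0+1)\,a(N-i_0)^{-k/2}.
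\]
Then $w$ attains its maximum $w_*$ at both $i_0$ and $i_0+1$. By~\eqref{lip}, $\lambda\le(\gamma N+1)(1+2b)^{k/2}$. This is at most $\varepsilon N/2$ if $\gamma$ is small and $N$ is large, so the load condition holds.

Let $S$ be the set of states in which more than $n/2$ vertices have $h_v\le i_0$, and let $S_0$ be the set of states in which exactly $n/2$ do. The constant configurations $i_0$ and $i_0+1$ show that $S$ and its complement both have probability at least $w_*^n/Z$. Hence $\Var\mathbf 1_S\ge w_*^n/(2Z)$.

On $S_0$ we have $\sum_{uv}|h_u-h_v|\ge kn/8$. Apply this bound to half of the exponent in~\eqref{sos}. In the other half, keep only the edges of a spanning tree and sum over $h$. This gives
\[
Z\pi(S_0)\le w_*^n\,b^{-kn/32}(N+1)s^n\le(N+1)e^{-n}w_*^n .
\]
The process can enter $S$ only from $S_0$, when a vertex call ends, and this occurs at rate at most $nN$. Thus $\cE(\mathbf 1_S,\mathbf 1_S)\le nN\pi(S_0)$, and $\trel\ge e^n/(2nN(N+1))$.
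\end{proof}

Adding a direct load $\varepsilon N$ to every link of these networks increases the overload. By Theorem~\ref{threl}, it also brings the relaxation time down from exponential in $J$ to a constant.

\end{document}
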